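\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{fact}{Fact}
\theoremstyle{definition}
\newtheorem{con}[thm]{Construction}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{thm}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\im}{im}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\KK}{\mathrm{K}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}

\begin{document}

\title{A Short Proof of Duality for Koszul Homology}
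\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Miller, Rahmati, and Striuli used a spectral sequence to prove a form of Poincar\'e duality for the Koszul homology of an arbitrary ideal in a Gorenstein ring. We obtain their theorem, with its extension to Cohen-Macaulay rings and modules, by reducing to grade zero and dualizing two short exact sequences. The argument shows that the duality is induced by multiplication. The same reduction gives short proofs of their two criteria for an ideal to be strongly Cohen-Macaulay, and it removes the $S_2$ hypotheses from the second one.
\end{abstract}

\maketitle

\section*{Introduction}

We give an elementary proof of a duality theorem for Koszul homology. Let $\by$ be a sequence of $\ell$ elements in a commutative noetherian ring $R$, generating a proper ideal $I$ of grade $g$. The last nonzero Koszul homology module is $\HH_{\ell-g}(\by)$, and exterior multiplication defines maps
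\[
\varphi_i\colon \HH_{\ell-g-i}(\by)\longrightarrow \Hom_R(\HH_i(\by),\HH_{\ell-g}(\by)).
\]

Suppose that $R$ is Gorenstein and local. Avramov and Golod \cite{AG} showed that these maps are bijective when $I$ is the maximal ideal. Herzog \cite{H} proved the same when $I$ is strongly Cohen-Macaulay, meaning that its nonzero Koszul homology modules are Cohen-Macaulay, and Huneke \cite[Proposition~2.7]{Hu} weakened this hypothesis to reflexivity. Miller, Rahmati, and Striuli \cite{MRS} proved that, after dualizing once more, the source and target of $\varphi_i$ become isomorphic for every ideal. We prove their theorem in the following form; see Corollary~\ref{cor:A}.

\begin{thmA}
Let $R$ be a Gorenstein ring and $\by$ a sequence of $\ell$ elements generating an ideal of grade $g$. For every $i\geq 0$, the dual of $\varphi_i$ is an isomorphism
\[
\Hom_R\bigl(\Hom_R(\HH_i(\by),\HH_{\ell-g}(\by)),\HH_{\ell-g}(\by)\bigr)
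\cong \Hom_R(\HH_{\ell-g-i}(\by),\HH_{\ell-g}(\by)).
\]
\end{thmA}

The version for maximal Cohen-Macaulay modules over a Cohen-Macaulay ring, \cite[Theorem~1.6]{MRS}, needs no separate argument, so that is the one we prove; see Theorem~\ref{thm:duality}.

The proof in \cite{MRS} maps the Koszul complex into an injective resolution and compares the two spectral sequences of this double complex. It then uses Serre's condition $S_2$ to reduce to $\dim R/I\leq 1$ and examines an edge map in dimensions zero and one. As explained there, Chardin \cite[Lemma~5.7]{Ch} had treated the graded case with another spectral sequence. Our proof, which occupies Section~1, uses none of these steps. Modulo a regular sequence chosen among the generators, the map to be studied is the restriction of cocycles to cycles. Its kernel lies in an $\Ext^1$ and its cokernel in an $\Ext^2$, and such modules are too small to affect the dual.

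Both ingredients are known. Reduction to grade zero is a standard device for Koszul homology. The description of the kernel and cokernel is a form of the four-term exact sequence of Auslander and Bridger \cite[Chapter~2]{AB}. The closest statement we know is due to Yoshino \cite[Theorem~2.3]{Y}, who derives the sequence for complexes of projective modules and uses it in \cite[Theorem~4.5]{Y} to decide when the restriction maps are all bijective. We rederive the part we need in a few lines. What is added here is the observation that these two ingredients suffice for the whole duality theorem.

In Section~2 the same reduction yields the first criterion of \cite{MRS} for an ideal to be strongly Cohen-Macaulay; see Theorem~\ref{thm:serre}.

\begin{thmB}
Let $R$ be a local Gorenstein ring, $I$ an ideal, and $h$ an integer with $h\geq\max\{2,\frac12\dim R/I\}$. If every $\HH_i(I)$ satisfies $S_h$ over $R/I$, then $I$ is strongly Cohen-Macaulay.
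\end{thmB}

As in \cite{MRS}, the underlying idea is a depth inequality of Hartshorne and Ogus \cite{HO}. We apply a variant of it to the cokernels of the Koszul differentials rather than to the homology modules.

Section~3 concerns the sliding depth conditions $SD_h$ of \cite{HSV,HVV}. The case $h=1$ of Theorem~\ref{thm:sliding} is the following statement, which is proved in \cite{MRS} under the further assumption that $R/I$ and $\HH_1(I)$ satisfy $S_2$.

\begin{thmC}
Let $R$ be a local Gorenstein ring and $I$ an ideal satisfying $SD_1$. If $\mu(I_\p)\leq\hgt\p+1$ for all primes $\p\supseteq I$, then $I$ is strongly Cohen-Macaulay.
\end{thmC}

We close the introduction with our conventions. Ideals are proper, modules are finitely generated, and the zero module has infinite depth. A module $M$ is maximal Cohen-Macaulay if $\depth M_\p\geq\hgt\p$ for all primes $\p$, and it satisfies $S_h$ if $\depth M_\p\geq\min\{h,\hgt\p\}$ for all $\p$. In calling a sequence $\bx$ regular on $M$ we allow $\bx M=M$. We write $\KK(\by;M)$ and $\HH_i(\by;M)$ for the Koszul complex and its homology, omitting $M$ when $M=R$. Over a local ring, $\mu(I)$ is the minimal number of generators of $I$, and $\HH_i(I)$ is computed from a minimal generating set.

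We use the following standard properties of canonical modules.

\begin{fact}
Let $S$ be a Cohen-Macaulay ring with canonical module $\omega_S$, let $N$ be an $S$-module, and let $j\geq1$.
\begin{enumerate}
\item The module $\Ext^j_S(N,\omega_S)$ vanishes at all primes of height less than $j$. It is zero if $N$ is maximal Cohen-Macaulay.
\item If $N$ vanishes at all primes of height less than $j$, then $\Ext^k_S(N,\omega_S)=0$ for $k<j$.
\end{enumerate}
\end{fact}

The first assertion of (1) holds because $(\omega_S)_\p$ has injective dimension $\hgt\p$; for the second see \cite[Theorem~3.3.10]{BH}. Part (2) holds because the annihilator of $N$ contains an $\omega_S$-regular sequence of length $j$.

\section{Reduction to grade zero and the duality theorem}

In this section we prove the duality theorem and deduce Theorem~A. We start with the reduction, which is used throughout the paper.

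\begin{con}\label{con:reduction}
Let $\by=y_1,\dots,y_\ell$ generate an ideal $I$ of grade $g$ in a noetherian ring $R$, and set $n=\ell-g$. Recall the following form of prime avoidance \cite[Lemma~1.2.2]{BH}: if $I$ lies in none of finitely many given primes, then some element $y_1+a_2y_2+\dots+a_\ell y_\ell$ lies in none of them. So if $g>0$, we may replace $y_1$ by a nonzerodivisor of this form, and then continue modulo that element. After $g$ steps we have
\[
\by=\bx,\bz\qquad\text{with $\bx=x_1,\dots,x_g$ regular on $R$ and $\bz=z_1,\dots,z_n$}.
\]
The generators were changed by an invertible matrix, so the Koszul algebra is unchanged up to isomorphism.

Set $S=R/(\bx)$ and $\KK=\KK(\bz;S)$. If $\bx$ is regular on an $R$-module $M$, then by \cite[Corollary~1.6.13 and Lemma~1.2.4]{BH} one has
\begin{align}
\HH_i(\by;M)&\cong \HH_i(\bz;M/\bx M), \label{eq:koszul}\\
\Ext^g_R(N,M)&\cong\Hom_S(N,M/\bx M)\quad\text{for every $S$-module $N$}. \label{eq:rees}
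\end{align}
For $M=R$, the first isomorphism is induced by the natural map of algebras $\KK(\by)\to\KK$. Finally, $\KK$ is self-dual \cite[Proposition~1.6.10]{BH}: the products $\KK_{n-i}\times\KK_i\to\KK_n=S$ give isomorphisms
\begin{equation}\label{eq:selfdual}
\KK_{n-i}\cong\Hom_S(\KK_i,S)
\end{equation}
that commute with the differentials up to sign.
\end{con}

Here is the duality theorem, as in \cite[Theorem~1.6]{MRS}. For $M=\omega_R=R$ it is \cite[Theorem~1.2]{MRS}.

\begin{thm}\label{thm:duality}
Let $R$ be a Cohen-Macaulay ring with canonical module $\omega_R$, let $M$ be a maximal Cohen-Macaulay $R$-module, and let $\by$ be a sequence of $\ell$ elements generating an ideal of grade $g$. For every $i\geq0$ there is an isomorphism
\[
\Ext^g_R\bigl(\Ext^g_R(\HH_i(\by;M),\omega_R),\omega_R\bigr)\cong
\Ext^g_R\bigl(\HH_{\ell-g-i}(\by;\Hom_R(M,\omega_R)),\omega_R\bigr).
\]
\end{thm}

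Before giving the proof, we translate the statement to the ring $S$.

\begin{rmk}\label{rmk:translate}
The ring $S$ is Cohen-Macaulay with canonical module $\omega_S=\omega_R/\bx\omega_R$; write $(-)^*=\Hom_S(-,\omega_S)$. The modules $M$, $\omega_R$, and $\Hom_R(M,\omega_R)$ are maximal Cohen-Macaulay, so $\bx$ is regular on them, and $\Hom_R(M,\omega_R)\otimes_RS\cong(M/\bx M)^*$; see \cite[Proposition~3.3.3 and Theorem~3.3.5]{BH}. Thus $F=\KK(\bz;M/\bx M)$ is a complex of maximal Cohen-Macaulay $S$-modules, and \eqref{eq:koszul} and \eqref{eq:selfdual} give
\[
\HH_i(\by;M)\cong\HH_i(F)\qquad\text{and}\qquad
\HH_{n-i}(\by;\Hom_R(M,\omega_R))\cong\HH^i(F^*).
\]
By \eqref{eq:rees}, the theorem therefore asserts that $\HH_i(F)^{**}\cong\HH^i(F^*)^*$.
\end{rmk}

\begin{proof}[Proof of Theorem~\ref{thm:duality}]
Let $\partial$ be the differential of $F$, and set $H=\HH_i(F)$, $C=\coker\partial_{i+1}$, $B=\im\partial_i$, and $D=\coker\partial_i$. Dualizing the exact sequences
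\[
0\to H\to C\to B\to0\qquad\text{and}\qquad 0\to B\to F_{i-1}\to D\to0
\]
gives exact sequences
\[
0\to B^*\to C^*\to H^*\to\Ext^1_S(B,\omega_S)\qquad\text{and}\qquad
F_{i-1}^*\to B^*\to\Ext^1_S(D,\omega_S).
\]
Moreover $\Ext^1_S(B,\omega_S)\cong\Ext^2_S(D,\omega_S)$, since $F_{i-1}$ is maximal Cohen-Macaulay.

The $i$-cocycles of $F^*$ form the module $C^*$, and the coboundaries form the image of $F_{i-1}^*$ in $B^*\subseteq C^*$. Hence the restriction $C^*\to H^*$ induces a map
\[
\psi\colon\HH^i(F^*)\longrightarrow H^*
\]
whose kernel $U$ embeds in $\Ext^1_S(D,\omega_S)$ and whose cokernel $V$ embeds in $\Ext^2_S(D,\omega_S)$. By the Fact, $U$ vanishes in height zero and $V$ in height at most one, so
\[
U^*=0\qquad\text{and}\qquad V^*=0=\Ext^1_S(V,\omega_S).
\]
With $W=\im\psi$, we obtain exact sequences
\[
0=V^*\to H^{**}\to W^*\to\Ext^1_S(V,\omega_S)=0
\qquad\text{and}\qquad
0\to W^*\to\HH^i(F^*)^*\to U^*=0.
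\]
Thus $\psi^*\colon H^{**}\to\HH^i(F^*)^*$ is an isomorphism.
\end{proof}

Since the map $\psi$ is explicit, we can identify it with multiplication.

\begin{cor}\label{cor:A}
If $R$ is Gorenstein, then $\Hom_R(\varphi_i,\HH_{\ell-g}(\by))$ is an isomorphism for every $i\geq0$.
\end{cor}

\begin{proof}
Take $M=\omega_R=R$, so that $F=\KK$ and $\omega_S=S$. One has $\HH_n(\by)=(0:_SI)$, and hence $\Hom_R(N,\HH_n(\by))=N^*$ for every $R/I$-module $N$. Under \eqref{eq:selfdual}, a cycle $a\in\KK_{n-i}$ corresponds to the cocycle $b\mapsto a\wedge b$. Restricting this cocycle to cycles shows that $\psi=\varphi_i$.
\end{proof}

\begin{rmk}
The corollary holds for any noetherian ring $R$ such that $R_\p$ is Gorenstein whenever $\p\supseteq I$ and $\depth R_\p\leq g+1$. To see this, run the proof with $F=\KK$ and with $S$ in place of $\omega_S$. The modules $U$ and $V$ are killed by $I$. For $j=1,2$, if $\p\supseteq I$ and $\depth S_\p<j$, then $S_\p$ is Gorenstein of dimension less than $j$, so $\Ext^j_S(D,S)_\p=0$. Hence $U$ has grade at least one and $V$ has grade at least two, which is the vanishing that was needed.
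\end{rmk}

\section{Serre's conditions and strongly Cohen-Macaulay ideals}

In this section we prove a depth criterion that contains both Theorem~B and Theorem~C, and we deduce the first of them. We use the depth lemma \cite[Proposition~1.2.9]{BH} and the formula
\begin{equation}\label{eq:depth}\tag{$*$}
\max\{j\mid\Ext^j_S(L,S)\neq0\}=\dim S-\depth L
\end{equation}
for a nonzero module $L$ over a local Gorenstein ring $S$; see \cite[Corollary~3.5.11]{BH}.

The first lemma is a variant of the result of Hartshorne and Ogus \cite{HO}, \cite[Lemma~5.8]{Hu}, with the transpose of \cite{AB} in place of the dual. Its proof is the usual depth count on a dualized resolution.

\begin{lem}\label{lem:transpose}
Let $S$ be a local Gorenstein ring of dimension $d$ and $\partial\colon P_1\to P_0$ a map of free $S$-modules. Set $L=\coker\partial$ and $T=\coker\partial^*$, where $(-)^*=\Hom_S(-,S)$. If $L$ is maximal Cohen-Macaulay on the punctured spectrum and $\depth L+\depth T\geq d$, then $\depth L\geq d$.
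\end{lem}

\begin{proof}
Suppose that $\depth L<d$. By \eqref{eq:depth} there is a least $j\geq1$ with $\Ext^j_S(L,S)\neq0$, and $j\leq d-\depth L$. This Ext module has finite length by the hypothesis on the punctured spectrum.

Extend $\partial$ to a free resolution $P$ of $L$ and set $T_k=\coker(P_{k-1}^*\to P_k^*)$, so that $T_1=T$. The module $T_j$ contains $\Ext^j_S(L,S)$ and thus has depth zero. For $1\leq k<j$ the sequence
\[
0\to T_k\to P_{k+1}^*\to T_{k+1}\to0
\]
is exact. As $j\leq d$, the depth lemma gives $\depth T=j-1<d-\depth L$, a contradiction.
\end{proof}

In grade zero, the cokernels of the Koszul differentials are transposes of one another. This leads to the criterion.

\begin{prp}\label{prp:criterion}
Let $R$ be a local Gorenstein ring and $\by$ a sequence of $\ell$ elements generating an ideal $I$ of grade $g$. Set $n=\ell-g$, $d=\dim R/I$, and $\HH_i=\HH_i(\by)$. Assume that
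\begin{itemize}
\item[(a)] $\depth(\HH_i)_\p\geq\hgt\p-g$ for all $i$ and all non-maximal primes $\p\supseteq I$, and
\item[(b)] there are integers $t_0,\dots,t_{n-1}$, with $t_i\leq t_{i-1}+1$ for $0<i<n$, such that
\[
\depth\HH_i\geq\min\{d,t_i\}\quad\text{and}\quad t_i+t_{n-1-i}\geq d\qquad\text{for }0\leq i<n.
\]
\end{itemize}
Then $\depth\HH_i\geq d$ for all $i$; in particular, the nonzero $\HH_i$ are Cohen-Macaulay.
\end{prp}

\begin{proof}
Take $S$ and $\KK$ as in Construction~\ref{con:reduction}; the ring $S$ is Gorenstein of dimension $d$. Set $C_i=\coker(\partial_{i+1}\colon\KK_{i+1}\to\KK_i)$, so that $C_{-1}=0$ and $C_n=S$. The exact sequences
\[
0\to\HH_i\to C_i\to\KK_{i-1}\to C_{i-1}\to0
\]
give
\begin{align}
\depth C_i&\geq\min\{\depth\HH_i,\ \depth C_{i-1}+1,\ d\},\label{eq:C}\\
\depth\HH_i&\geq\min\{\depth C_i,\ \depth C_{i-1}+2,\ d+1\}.\label{eq:H}
\end{align}
By (a), the localized form of \eqref{eq:C}, and induction on $i$, each $C_i$ is maximal Cohen-Macaulay on the punctured spectrum of $S$. By (b) and the same induction, $\depth C_i\geq\min\{d,t_i\}$ for $0\leq i<n$. Since depths are nonnegative, it follows that
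\[
\depth C_i+\depth C_{n-1-i}\geq d\qquad\text{for }0\leq i<n.
\]
Now \eqref{eq:selfdual} gives $\coker\partial_{i+1}^*\cong\coker\partial_{n-i}=C_{n-1-i}$. By Lemma~\ref{lem:transpose} every $C_i$ has depth at least $d$, and \eqref{eq:H} finishes the proof.
\end{proof}

We can now prove \cite[Theorem~2.7]{MRS}. Its assumption $h\geq2$ is needed only to make $R/I$ equidimensional.

\begin{thm}\label{thm:serre}
Let $R$ be a local Gorenstein ring, $\by$ a sequence generating an ideal $I$, and $h$ an integer with $h\geq\frac12\dim R/I$. Assume that $h\geq2$ or that $R/I$ is equidimensional. If every $\HH_i(\by)$ satisfies $S_h$ over $R/I$, then $\depth\HH_i(\by)\geq\dim R/I$ for all $i$. In particular, $I$ is strongly Cohen-Macaulay.
\end{thm}

\begin{proof}
A catenary local ring satisfying $S_2$ is equidimensional \cite[5.10.9]{EGA}. So in either case all minimal primes of $I$ have height equal to the grade $g$ of $I$. For every prime $\p\supseteq I$, the hypotheses then hold over $R_\p$, and $\dim(R/I)_\p=\hgt\p-g$. By induction on $\dim R/I$, condition (a) of Proposition~\ref{prp:criterion} holds. Condition (b) holds with $t_i=h$.
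\end{proof}

\section{Sliding depth}

In this section we apply Proposition~\ref{prp:criterion} with $t_i$ increasing linearly in $i$.

\begin{dfn}
An ideal $I$ of grade $g$ in a local ring $R$ satisfies $SD_h$ if
\[
\depth\HH_i(I)\geq\min\{\dim R-g,\ \dim R-\mu(I)+i+h\}\qquad\text{for all }i.
\]
\end{dfn}

\begin{thm}\label{thm:sliding}
Let $R$ be a local Gorenstein ring, $I$ an ideal of grade $g$, and $h\geq0$ an integer. Assume that
\begin{itemize}
\item[(a)] $\mu(I_\p)\leq\hgt\p+2h-1$ for all primes $\p\supseteq I$ with $\hgt\p>g$, and
\item[(b)] $I$ satisfies $SD_h$.
\end{itemize}
Then $\depth\HH_i(I)\geq\dim R/I$ for all $i$. In particular, $I$ is strongly Cohen-Macaulay.
\end{thm}

\begin{rmk}
For $h=0$ this contains the theorem of Herzog, Vasconcelos, and Villarreal \cite[Theorem~1.4]{HVV}. In \cite[Theorem~3.4]{MRS} one assumes that $\mu(I_\p)\leq\hgt\p+j$, that $SD_h$ holds for $h=\lceil (j+1)/2\rceil$, and that all $\HH_i(I)$ satisfy $S_2$. As $j\leq2h-1$, the theorem above shows that the last assumption can be dropped. A proof of their result without spectral sequences is also given in \cite{MRS}; it follows \cite{HVV} in estimating the depths of Koszul cycles, and it uses the $S_2$ assumption.
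\end{rmk}

\begin{proof}[Proof of Theorem~\ref{thm:sliding}]
Set $\ell=\mu(I)$, $n=\ell-g$, and $d=\dim R-g$. We first check that the hypotheses localize, as is known for $SD_h$ from \cite{HSV}. Let $\p\supseteq I$ be a prime and set $m=\mu(I_\p)$. By \cite[Proposition~1.6.21]{BH} there is an isomorphism of graded modules
\begin{equation}\label{eq:summand}
\HH_\bullet(I)_\p\cong\HH_\bullet(I_\p)\otimes_{R_\p}\textstyle\bigwedge^\bullet R_\p^{\ell-m}.
\end{equation}
In particular, $\HH_i(I_\p)$ is a direct summand of $\HH_{i+\ell-m}(I)_\p$. By \eqref{eq:depth}, localizing at $\p$ lowers the depth of a module by at most $\dim R-\hgt\p$. Hence (b) gives
\begin{equation}\label{eq:local}
\depth\HH_i(I_\p)\geq\min\{\hgt\p-g,\ \hgt\p-m+i+h\}.
\end{equation}

Suppose that $\p$ is minimal over $I$ and $\hgt\p>g$. Then $m\geq\hgt\p$ by Krull's height theorem, so (a) forces $h\geq1$. For $i=m-\hgt\p$ the module $\HH_i(I_\p)$ is nonzero of finite length, whereas the right side of \eqref{eq:local} is positive. This contradiction shows that all minimal primes of $I$ have height $g$. Therefore $I_\p$ has grade $g$ for every prime $\p\supseteq I$, and it satisfies (a) and (b).

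We now induct on $d$, the case $d=0$ being clear. Let $d>0$. The inductive hypothesis and \eqref{eq:summand} give condition (a) of Proposition~\ref{prp:criterion}. Set $t_i=\dim R-\ell+i+h$. Then $\depth\HH_i(I)\geq\min\{d,t_i\}$ by $SD_h$, and
\[
t_i+t_{n-1-i}=d+(\dim R+2h-1-\ell)\geq d
\]
by (a) at the maximal ideal. Proposition~\ref{prp:criterion} completes the proof.
\end{proof}

\end{document}
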